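\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the vanishing of the first reduced cohomology with values in a mixing representation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tessera's theorem that a locally compact
group with a controlled F\o lner sequence has no first reduced
cohomology with values in a mixing $L^p$-representation,
$1<p<\infty$. The main step, the sublinearity of cocycles, is
obtained by extracting a finite subcover of the dual unit ball. No
geometric property of $L^p$ is needed, so the theorem holds for
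isometric $C_0$-representations on all Banach spaces. Along the way
we show that weakly sublinear cocycles are sublinear, which answers
a question of Chifan and Sinclair.
\end{abstract}

\section{Introduction}

\subsection{A theorem of Tessera.}

In \cite{T}, Tessera proved that $\overline{H^1}(G,\pi)=0$ whenever
$G$ has a controlled F\o lner sequence and $\pi$ is a mixing
$L^p$-representation, $1<p<\infty$. This applies to polycyclic
groups and to connected amenable Lie groups. In particular, it
confirms for polycyclic groups Gromov's conjecture that amenable
groups have no first reduced $\ell^p$-cohomology.

His proof has two steps: every cocycle is sublinear, and the
averages of a sublinear cocycle over the F\o lner sets are almost
fixed points. The second step is a brief computation due to
Cornulier, Tessera and Valette \cite{CTV}. The work lies in the
first \cite[Section~6]{T}. There one proves that $\|\cdot\|_p^p$ is
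asymptotically additive on sums of distant translates, by
approximating the vectors and making their supports disjoint. This
is then applied to the expansion of the cocycle along a geodesic,
regrouped into arithmetic progressions.

In this paper we replace the first step by a compactness argument
of a few lines. Against one fixed linear functional, sublinearity
follows at once from mixing. The point is that the cocycle relation
turns this weak estimate into an estimate in norm.

\subsection{Other approaches.}

The later proofs known to us do not cover the whole statement.
For finitely generated groups, Thom \cite{Th} proved that cocycles
of $C_0$-representations on superreflexive spaces are sublinear, and
deduced the corresponding vanishing theorem. He combines Fekete's
lemma, a norming functional, a selection of almost extremal blocks
in a geodesic word, uniform convexity and a pigeonhole argument. Of
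these we keep only the norming functional. Cornulier and Tessera
\cite{CT} treat a large class of representations, for particular
families of groups.

Closest to our starting point is the work of Chifan and Sinclair,
who considered weakly sublinear cocycles of finitely generated groups
on Hilbert spaces. Given a controlled F\o lner sequence, they obtain
almost fixed points by weak convergence and passage to convex
combinations \cite[Theorem~2.4]{CS}. Gournay \cite{Go} used the same
two tools for the regular representation on $\ell^p$. Chifan and
Sinclair asked whether weak sublinearity implies sublinearity for all
amenable groups \cite[Question~2.5]{CS}. We show that it does,
and that amenability plays no role.

The device we use, cutting a long orbit into blocks whose lengths
depend on the current point but are bounded, is classical in
ergodic theory; see Katznelson and Weiss \cite{KW} and Furman
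\cite{F}. We have not found it applied to the present problem.

\section{Main results}

Throughout, $G$ is a compactly generated locally compact group with
left Haar measure $\mu$. Representations are strongly continuous,
and Banach spaces are real or complex. We write $g\to\infty$ when $g$
leaves every compact subset of $G$.

\begin{defn}[\cite{T}]
The group $G$ has \emph{Property (CF)} if there are a compact
generating set $S$, a constant $C$, and compact sets $F_n\subset S^n$
of positive measure such that
\begin{equation}\label{CF}
\mu(sF_n\vartriangle F_n)\leq \frac{C}{n}\,\mu(F_n)
\qquad (s\in S,\ n\geq 1).
\end{equation}
One calls $(F_n)$ a \emph{controlled F\o lner sequence}.
\end{defn}

A measure-preserving action of $G$ on a measure space $(X,m)$ is
\emph{mixing} if $m(gA\cap A)\to 0$ as $g\to\infty$ for every set $A$
of finite measure. The associated representation on $L^p(X,m)$,
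$1<p<\infty$, is called a \emph{mixing $L^p$-representation}. An
isometric representation $\pi$ on a Banach space $E$ is \emph{$C_0$}
if $\varphi(\pi(g)v)\to 0$ as $g\to\infty$ for all $v\in E$ and
$\varphi\in E^*$.

\begin{ThmIntro}\label{main}
Suppose that $G$ has Property (CF). Then $\overline{H^1}(G,\pi)=0$
for every isometric $C_0$-representation $\pi$ of $G$ on a Banach
space. In particular, this holds for every mixing
$L^p$-representation, $1<p<\infty$.
\end{ThmIntro}

The last assertion is \cite[Theorem~1]{T}. We deduce
Theorem~\ref{main} from the next result, which contains
\cite[Theorem~6.1]{T}.

\begin{ThmIntro}\label{sub}
Every $1$-cocycle of an isometric $C_0$-representation of a compactly
generated locally compact group on a Banach space is sublinear.
\end{ThmIntro}

Both theorems extend to uniformly bounded representations, which are
isometric for the equivalent norm $\sup_g\|\pi(g)v\|$. Thus the
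superreflexivity assumption in \cite[Theorem~1]{Th} can be dropped.

\section{Organization of the paper.}

Section~\ref{prelim} fixes notation and records three elementary
facts. Theorem~\ref{sub} is proved in Section~\ref{subsection}, and
Theorem~\ref{main} in Section~\ref{proofsection}. Besides the duality
$(L^p)^*=L^q$, we rely only on the theorems of Baire, Hahn--Banach and
Banach--Alaoglu.

\section{Preliminaries}\label{prelim}

\subsection{Cocycles}

Fix a compact generating set $S$ with $1\in S=S^{-1}$. This is no
restriction in (\ref{CF}), because
$\mu(s^{-1}F_n\vartriangle F_n)=\mu(F_n\vartriangle sF_n)$. Let $|g|$
be the least $n\geq 0$ with $g\in S^n$.

Let $\pi$ be an isometric representation of $G$ on $E$. The space
$Z^1(G,\pi)$ of \emph{cocycles} consists of the continuous maps
$b:G\to E$ with $b(gh)=b(g)+\pi(g)b(h)$. Iterating this relation gives
\begin{equation}\label{expand}
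b(s_1\cdots s_r)=\sum_{i=0}^{r-1}\pi(s_1\cdots s_i)\,b(s_{i+1}).
\end{equation}
The \emph{coboundaries} are the cocycles $g\mapsto v-\pi(g)v$, with
$v\in E$. The equality $\overline{H^1}(G,\pi)=0$ means that they are
dense in $Z^1(G,\pi)$ for uniform convergence on compact sets.

For a cocycle $b$, put
$$a_n=\max_{g\in S^n}\|b(g)\|.$$
We call $b$ \emph{sublinear} if $a_n=o(n)$, and \emph{weakly
sublinear} if $\max_{g\in S^n}|\varphi(b(g))|=o(n)$ for each
$\varphi\in E^*$. As $b$ is bounded on each $S^n$, these conditions
amount to $\|b(g)\|=o(|g|)$ and $\varphi(b(g))=o(|g|)$ respectively.

\subsection{Three elementary facts}

Let $B$ be the closed unit ball of $E^*$ with the weak$^*$ topology.
It is compact by the Banach--Alaoglu theorem.

\begin{itemize}
\item[(a)] \emph{Every compact subset of $G$ lies in some $S^n$.}
By Baire's theorem some $S^n$ has an interior point, so the interiors
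of the sets $S^n$ form an increasing open cover of $G$.

\item[(b)] \emph{If $Q\subset E$ is norm compact, then
$\varphi\mapsto\max_{v\in Q}|\varphi(v)|$ is continuous on $B$.}
This is clear for finite $Q$, and replacing $Q$ by a finite
$\delta$-net changes the function by at most $\delta$.

\item[(c)] \emph{A mixing $L^p$-representation is $C_0$.}
If $A$ and $A'$ have finite measure and $D=A\cup A'$, then
$$\int_X(\pi(g)1_A)\,1_{A'}\,dm=m(gA\cap A')\leq m(gD\cap D)\to 0.$$
Such indicator functions span dense subspaces of $L^p$ and of its
dual $L^q$, where $q=p/(p-1)<\infty$. Since $\pi$ is isometric, all
its coefficients tend to $0$.
\end{itemize}

\section{Sublinearity of cocycles}\label{subsection}

Let $\pi$ be an isometric representation of $G$ on a Banach space $E$,
and let $b\in Z^1(G,\pi)$. Theorem~\ref{sub} is the conjunction of
the following two statements.

\begin{lem}\label{weak}
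If $\pi$ is $C_0$, then $b$ is weakly sublinear.
\end{lem}

\begin{proof}
Let $\varphi\in B$ and $\eps>0$. As $g\to\infty$, the functional
$\varphi\circ\pi(g)$ tends to $0$ in $B$. By (a), and by (b) with
$Q=b(S)$, there is an integer $R$ such that
$|\varphi(\pi(g)b(s))|\leq\eps$ whenever $|g|\geq R$ and $s\in S$.
Now write any $g\in G$ as $s_1\cdots s_r$ with $s_i\in S$ and $r=|g|$.
The prefix $s_1\cdots s_i$ has length $i$, so (\ref{expand}) gives
$|\varphi(b(g))|\leq Ra_1+\eps|g|$.
\end{proof}

\begin{prop}\label{key}
If $b$ is weakly sublinear, then it is sublinear.
\end{prop}

\begin{proof}
Let $\eps>0$. The sets
$$U_k=\Big\{\varphi\in B:\ \max_{h\in S^k}|\varphi(b(h))|<\eps k\Big\},
\qquad k\geq 1,$$
are open by (b), and they cover $B$ by hypothesis. Hence
$B=U_1\cup\dots\cup U_K$ for some $K$. We show by induction that
$$a_n\leq \eps n+a_K\qquad\text{for all } n,$$
which proves the proposition. This is clear for $n\leq K$. Let $n>K$
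and $g\in S^n$. By Hahn--Banach, there is $\varphi\in B$ with
$\varphi(b(g))=\|b(g)\|$. Choose $k\leq K$ with $\varphi\in U_k$, and
write $g=hg'$ with $h\in S^k$ and $g'\in S^{n-k}$. Then
\[
\|b(g)\|\leq|\varphi(b(h))|+|\varphi(\pi(h)b(g'))|
\leq \eps k+a_{n-k}\leq \eps n+a_K. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsection}

By (c), it is enough to prove the first assertion. We conclude with
the averaging argument of \cite{CTV} and \cite[Proposition~7.1]{T}.

Let $b\in Z^1(G,\pi)$ and let $(F_n)$ be a controlled F\o lner
sequence. Set
$$v_n=\frac{1}{\mu(F_n)}\int_{F_n}b\,d\mu,\qquad
c_n(g)=b(g)-\big(v_n-\pi(g)v_n\big).$$
Thus $c_n$ is a cocycle differing from $b$ by a coboundary. Let
$s\in S$. Since $b(s)+\pi(s)b(g)=b(sg)$ and $\mu$ is left invariant,
$$c_n(s)=\frac{1}{\mu(F_n)}
\left(\int_{sF_n}b\,d\mu-\int_{F_n}b\,d\mu\right).$$
As $sF_n\vartriangle F_n\subset S^{n+1}$, it follows from (\ref{CF})
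and Theorem~\ref{sub} that
$$\max_{s\in S}\|c_n(s)\|\leq \frac{C}{n}\,a_{n+1}\longrightarrow 0.$$
By (\ref{expand}), $c_n$ then tends to $0$ uniformly on each $S^r$,
hence on each compact set by (a). So $b$ is a limit of coboundaries.
\qed

\end{document}
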